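\documentclass[aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\w}{\wedge}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\si}{\sigma}

\begin{document}

\title{\Large\bf Minimal area-angle variables for Regge calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which sets of 3d dihedral angles, added to the ten triangle areas, fix the geometry of every Euclidean 4-simplex. The smallest have five elements, against the ten or thirty in use, and they admit no singular or ambiguous configuration. One suitably chosen angle per tetrahedron is enough, and one such choice works in every signature. We bound the number of angles needed on a whole triangulation, and give a local action with fifteen variables per 4-simplex that is equivalent to Regge's.
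\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity and spin foam models are built on areas, whereas Regge's discretization of general relativity \cite{Regge} is built on lengths. Rovelli proposed to connect the two by rewriting Regge calculus in terms of areas \cite{Rovelli}. A 4-simplex has as many triangles as edges, but its areas are poor coordinates. Distinct Euclidean 4-simplices can share all ten areas \cite{MR}, and the change of variables is singular at right-angled configurations such as the simplices of the hypercubic lattice \cite{BRW}. Gaifullin proved that ten generic areas admit 64 complex sets of squared lengths, and that one further squared length selects among them \cite{Gaifullin} (see also \cite{AB}). This is a generic statement, and it does not cover the special configurations.

Dittrich and Speziale \cite{DS} addressed the problem by adding the thirty dihedral angles of the five boundary tetrahedra. Their forty variables obey fifty local constraints. They found rank thirty by computer at the equilateral and orthogonal configurations, and did not exclude pathologies elsewhere. Solving the closure constraints leaves two non-opposite angles per tetrahedron. The resulting twenty variables underlie the phase space of simplicial and twisted geometries \cite{DR,FS}, effective spin foams \cite{ADH1,ADH2}, and the description of a 4-simplex by an area metric \cite{DP}. To our knowledge, no smaller set of areas and 3d angles has been shown to work at all configurations.

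There is a physical reason to look for one. The two angles of a tetrahedron do not commute, and a spin network state diagonalizes only one of them. The boundary of a 4-simplex thus carries fifteen quantum numbers \cite{DP}, and one would like to know whether they single out a Regge geometry.

In this paper we classify all the sets of angles that work. Five angles are necessary and sufficient. Of the 243 ways of choosing one angle in each tetrahedron, exactly 36 succeed.

The key idea is to give up reconstructing each tetrahedron from its own data. If two 4-simplices have the same data, the difference of their area metrics defines an operator on 2-forms whose spectrum is symmetric about zero. For the 36 choices, this forces the two simplices to have a tetrahedron in common, and agreement then spreads to the remaining edges.

\section{De numero angulorum}

Label the vertices $0,\dots,4$ and let $x_{ab}$ be the squared edge lengths. They are linear coordinates for the constant metric $g$ of the simplex, so the non-degenerate Euclidean simplices form an open convex cone $\Omega\subset\mathbb R^{10}$. We encode the area $A_{abc}$ of a triangle in
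\begin{equation}\label{Q}
Q_{abc}=4A_{abc}^2=x_{ac}x_{bc}-\tfrac14(x_{ac}+x_{bc}-x_{ab})^2 .
\end{equation}
Two opposite edges $ab$ and $cd$ of a tetrahedron span a parallelogram, with squared area
\begin{align}
P_{ab|cd}&=x_{ab}x_{cd}-\tfrac14(x_{ac}+x_{bd}-x_{ad}-x_{bc})^2\nonumber\\
&=Q_{abc}+Q_{abd}-8A_{abc}A_{abd}\cos\phi_{ab}.\label{P}
\end{align}
Here $\phi_{ab}$ is the internal dihedral angle of the tetrahedron at $ab$.\footnote{This is a rescaled medial parallelogram, see \cite{Yetter,CY}.} Once the areas are given, $\phi_{ab}$, $\phi_{cd}$ and $P_{ab|cd}$ are therefore equivalent smooth variables. We call the symbol $ab|cd$ an \emph{angle}, and the edges $ab$ and $cd$ its \emph{members}. There are three angles in a tetrahedron and fifteen in the 4-simplex.

For a set $\Phi$ of angles, let $F_\Phi(x)$ be the list of all the $Q$'s and of the $P$'s in $\Phi$. We say that $\Phi$ \emph{guards} the edge $ab$ if $ab$ is a member of an angle in $\Phi$, or if $\Phi$ contains a cycle
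\begin{equation}\label{cycle}
ac_1|bc_2,\quad ac_2|bc_3,\quad\dots,\quad ac_k|bc_1,\qquad k\ge2,
\end{equation}
with distinct $c_j$. For instance, two angles of one tetrahedron guard all six of its edges. The following sets have one angle in each tetrahedron, and guard all ten edges:
\begin{align}
\Phi_5&=\{14|23,\ 02|34,\ 04|13,\ 01|24,\ 03|12\},\label{F5}\\
\Phi_*&=\{13|24,\ 02|14,\ 01|23,\ 04|23,\ 03|14\}.\label{Fs}
\end{align}
The first is the orbit of $14|23$ under $i\mapsto i+1 \pmod 5$, and has every edge as a member. In the second, $12$ and $34$ are guarded by cycles.

\begin{theorem}\label{T1}
For a set $\Phi$ of angles of a 4-simplex, the following are equivalent:
\begin{itemize}
\item[(i)] $F_\Phi$ is injective on $\Omega$;
\item[(ii)] $dF_\Phi$ is injective at every point of $\Omega$;
\item[(iii)] $F_\Phi$ is a smooth embedding of $\Omega$;
\item[(iv)] $\Phi$ guards all ten edges.
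\end{itemize}
Every such set has at least five elements. Those with at most one angle per tetrahedron are the 6 relabellings of $\Phi_5$ and the 30 relabellings of $\Phi_*$.
\end{theorem}

The proofs are in the Appendices. They show that a set which fails does so already at the simplex of the hypercubic lattice, for some labelling of its vertices. The orthogonal configuration examined in \cite{DS} is thus the only one that needs testing.

For $\Phi_5$ positivity of the metric can be dropped, provided we use $Q$ and $P$ as the variables.

\begin{theorem}\label{T2}
Let $x\in\mathbb R^{10}$ describe a 4-simplex of any signature, with no null edge and no tetrahedron of vanishing volume. If $x'\in\mathbb R^{10}$ and $F_{\Phi_5}(x')=F_{\Phi_5}(x)$, then $x'=\pm x$. Moreover $dF_{\Phi_5}$ is injective at $x$.
\end{theorem}

For a Lorentzian simplex the sign is only the choice between the conventions $(-+++)$ and $(+---)$. Null triangles are allowed.

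A choice of one angle per tetrahedron is a recoupling scheme for the boundary spin network; for $\Phi_5$ the resulting trivalent graph is the Petersen graph. By Theorem \ref{T1}, there are exactly 36 schemes in which the fifteen commuting variables never correspond to more than one Euclidean 4-simplex. This does not conflict with the uncertainty of the second angle, since the statement concerns geometries whose shapes match.

\section{Regge calculus with fewer angles}

Let $K$ be a simplicial triangulation of a closed connected 4-manifold, with $N_k$ simplices of dimension $k$. Let $\Omega_K$ be the convex cone of squared lengths for which every 4-simplex is non-degenerate and Euclidean. A set $\Phi$ of angles of $K$ is \emph{determining} if $F_\Phi$ is injective on $\Omega_K$. As before, this is equivalent to $dF_\Phi$ being injective everywhere. The set is \emph{simplexwise determining} if its restriction to each 4-simplex satisfies Theorem \ref{T1}. The formulation of \cite{DS} uses $6N_3$ dihedral angles, and those of \cite{DR,ADH2} use $2N_3$.

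\begin{theorem}\label{T3}
(a) A determining set guards every edge, and has at least $N_1/3$ elements.

(b) There is a determining set with $N_1-5$ elements and at most one angle per tetrahedron.

(c) A simplexwise determining set has at least $N_3$ elements, and one with $6N_3/5$ elements always exists. If the vertices of $K$ can be properly coloured with five colours, the value $N_3$ is attained, with one angle in each tetrahedron.
\end{theorem}

All barycentric subdivisions are five-colourable. So is the standard triangulation of a hypercubic lattice with periods divisible by five, coloured by the sum of the coordinates. That lattice has 15 edges and 60 tetrahedra per vertex, so the existing formulations use 360 or 120 angles per vertex. We show in Appendix C that seven per vertex form a determining set, while (a) requires at least five.

We now turn to the dynamics. Let $\Phi$ be simplexwise determining, and let $y^\si$ collect the variables $Q$ and $P$ of a 4-simplex $\si$, regarded as functions of independent areas $A_t$ and angles $\phi$. By Theorem \ref{T1}(iii), a tubular neighbourhood of $F_\Phi(\Omega)$ carries a smooth map $x^\si(y^\si)\in\Omega$ with $x^\si\circ F_\Phi={\rm id}$. We set
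\begin{equation}\label{C}
{\cal C}^\si=y^\si-F_\Phi\big(x^\si(y^\si)\big),
\end{equation}
and take the action
\begin{align}
S={}&\sum_t A_t\Big(2\pi-\sum_{\si\supset t}\theta^\si_t(x^\si)\Big)
+\sum_\si \nu^\si\!\cdot{\cal C}^\si\nonumber\\
&+\sum_\tau\sum_{e\subset\tau}\mu^\tau_e\,\big(x^\si_e-x^{\si'}_e\big).\label{action}
\end{align}
Here $\theta^\si_t$ are the 4d dihedral angles, $\si$ and $\si'$ are the two 4-simplices containing the tetrahedron $\tau$, and $\nu$, $\mu$ are Lagrange multipliers.

The 4-simplices around an edge are connected through tetrahedra containing that edge. Hence the constraints say exactly that $y=F_\Phi(x)$ for a unique $x\in\Omega_K$. In the same way, the linearized constraints say exactly that $\delta y=dF_\Phi(\delta x)$. Multipliers making \eqref{action} stationary exist if and only if the differential of its first term vanishes on these $\delta y$, and this is Regge's equation at $x$. The equivalence therefore holds at every point of $\Omega_K$.

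There is also a minimal set for which everything is explicit. Take two angles in $0123$, two in $0124$, and $01|34$. On a five-coloured triangulation this pattern again uses $N_3$ angles in total. Formula \eqref{inv} below gives the six squared lengths of $0123$ from its own data, and gives $x_{04},x_{14},x_{24}$ from the data of $0124$. The last one is
\begin{equation}\label{x34}
x_{34}=\frac{P_{01|34}+\tfrac14(x_{03}+x_{14}-x_{04}-x_{13})^2}{x_{01}} .
\end{equation}
These formulas define $x^\si$ wherever the two tetrahedra and the resulting 4-simplex are Euclidean. We may then replace \eqref{C} by five constraints,
\begin{align}
\alpha_j^{0123}-\alpha_j^{0124}&=0,&& j=1,2,\nonumber\\
Q_{i34}-Q_{i34}(x^\si)&=0,&& i=0,1,2,\label{five}
\end{align}
where $\alpha^\tau_1,\alpha^\tau_2$ are two 2d angles of the triangle $012$, computed in $\tau$. The first line is the gluing condition of \cite{DS}, imposed on one triangle only.

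The area and two angles are coordinates on the space of triangles. The first line therefore makes the two tetrahedra agree on the sides of $012$, and then \eqref{x34} and the second line give $y^\si=F_\Phi(x^\si)$. The same reasoning applies to variations. The linearized constraints thus have a ten-dimensional kernel in fifteen variables, so they are independent at every solution.\footnote{This argument also gives rank thirty for the constraints of \cite{DS} at every Euclidean 4-simplex. Their closure conditions are linear in the scalar products of the triangle normals, and leave variations of five tetrahedra. Their gluing conditions then equate the variations of the sides of every triangle, which leaves ten dimensions.}

\section{Conclusions}

Our main result is a necessary and sufficient condition for areas and 3d angles to describe every Euclidean 4-simplex. It lowers the number of angles from ten to five, shows that five cannot be improved, and excludes singular and ambiguous configurations. The five angles can be taken one in each tetrahedron, so that all the variables commute.

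The reduction has a price. A tetrahedron with fewer than two angles does not determine its own shape, so the action \eqref{action} needs matching conditions between neighbouring 4-simplices. These are local, but in general not independent. For $\Phi_5$ and $\Phi_*$ we have also proved that the inverse map is smooth without finding a closed formula for it.

Two counting problems remain. On a whole triangulation we know only that guarding is necessary, and our bounds on the smallest determining set differ by a factor of about three. We also do not know whether the simplexwise bound $N_3$ is attained without a five-colouring.

At the quantum level, Theorems \ref{T1} and \ref{T2} suggest the Petersen recoupling scheme as a way to label semiclassical 4-simplices without choosing a branch of the area-length system.

\appendix

\section{Tetrahedra and guarded edges}

Consider a tetrahedron $abcd$. Let $u,v,w$ be the edge vectors from $a$ to $b,c,d$, with Gram matrix $g$. The Gram matrix of $v\w w$, $w\w u$, $u\w v$ is the cofactor matrix $C=\cof g$. Its diagonal is $(Q_{acd},Q_{abd},Q_{abc})$, and
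\begin{equation}\label{lin}
P_{ab|cd}=C_{22}+C_{33}+2C_{23},\qquad Q_{bcd}=\sum_{i,j}C_{ij},
\end{equation}
with cyclic analogues for the other two angles. The four $Q$'s and any two $P$'s therefore determine $C$ linearly. In the same way, any quadratic form on the bivectors of the tetrahedron is determined by its values on the four faces and two parallelograms. We also have the polynomial identities
\begin{equation}\label{inv}
(\det g)\,g=\cof C,\qquad (\det g)^2=\det C ,
\end{equation}
which give $g=\cof C/\sqrt{\det C}$ in the Euclidean case. These are forms of the known reconstruction of a tetrahedron \cite{DS,ADH1,CY}.

The $(1,1)$ entry of \eqref{inv} reads $x_{ab}\det g=D_{ab}$, where
\[
D_{ab}=Q_{abc}Q_{abd}-\tfrac14(P_{ab|cd}-Q_{abc}-Q_{abd})^2 .
\]
The same holds for $cd$, with the same $P$ and the same determinant. Hence
\begin{equation}\label{ratio}
x_{ab}\,D_{cd}=x_{cd}\,D_{ab}.
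\end{equation}
The areas and a single angle thus fix the ratio of the two members of that angle.

The next two lemmas apply both to a 4-simplex and to a triangulation. The first refines the single-edge ambiguity of \cite{BRW,MR}.

\begin{lemma}\label{L1}
(a) Let $x$ have positive entries, and let $x'$ differ from it at most in the entry $ab$. If $x$ and $x'$ give the same $P$'s on a cycle \eqref{cycle} and the same $Q_{abc_j}$, then $x'=x$.

(b) If $\Phi$ does not guard $ab$, there are two distinct Euclidean metrics with the same value of $F_\Phi$.
\end{lemma}

\begin{proof}
Suppose that $x'_{ab}\ne x_{ab}$, with all other entries equal, and let $m$ be the mean of the two values. By \eqref{Q}, $Q_{abc}$ is unchanged if and only if $m=x_{ac}+x_{bc}$. By \eqref{P}, $P_{ac|bd}$ is unchanged if and only if $m=x_{ad}+x_{bc}-x_{cd}$. Given the first condition, the second is equivalent to
\begin{equation}\label{pyth}
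x_{ad}=x_{ac}+x_{cd}.
\end{equation}
Around a cycle this gives $x_{ac_1}<x_{ac_2}<\dots<x_{ac_1}$, which proves (a).

For (b), draw an arrow $c\to d$ whenever $ac|bd\in\Phi$. There is no directed cycle. We can therefore number all the vertices by $r=1,2,\dots$ so that $a$ is first, $b$ is last, and $r$ increases along arrows. Put $x_{uv}=|r_u-r_v|$. This metric is Euclidean, being realized by the affinely independent points ${\bf e}_1+\dots+{\bf e}_{r_u}$. It satisfies $x_{ab}=x_{ac}+x_{bc}$ for all $c$, and \eqref{pyth} for all arrows. Since $ab$ is not a member of any angle in $\Phi$, no other datum depends on $x_{ab}$. Replacing $x_{ab}$ by $x_{ab}\pm\epsilon$, for small $\epsilon$, gives the two metrics.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $\Phi$ guards all $k$ edges at a vertex $a$. Then the number $n$ of angles of $\Phi$ involving $a$ is at least $2k/3$.
\end{lemma}

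\begin{proof}
Mark a neighbour $c$ of $a$ if $ac$ is a member of an angle in $\Phi$. At most $n$ neighbours are marked. Each unmarked neighbour $b$ needs a cycle \eqref{cycle}, and all the $c_j$ in it are marked. So $b$ is the only unmarked neighbour in each angle of this cycle, and the cycles of distinct unmarked neighbours are disjoint. Each has at least two angles. Hence $k\le n+n/2$.
\end{proof}

\begin{lemma}\label{L3}
A set $\Phi$ guarding all edges of a 4-simplex has at least five elements. If it has at most one angle per tetrahedron, it is one of the 6 relabellings of $\Phi_5$ or of the 30 relabellings of $\Phi_*$.
\end{lemma}

\begin{proof}
If a tetrahedron carries two angles, Lemma \ref{L2} at the opposite vertex gives three more. Assume then that each tetrahedron carries at most one, so that all cycles have length three.

Suppose first that every edge is a member. Then there are five angles, and each edge occurs exactly once. We may assume $14|23\in\Phi$. The partner of $01$ is then $24$ or $34$, and after possibly exchanging $2$ and $3$ it is $24$. The tetrahedron $0124$ is now used, so $04$ is paired with $13$. This forces $02|34$ and $03|12$, and $\Phi=\Phi_5$. The choices made give $3\times2$ sets.

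Otherwise we may assume that $12$ is guarded by the cycle $13|24$, $14|20$, $10|23$. None of $34$, $03$, $04$ is a member of these angles, and the two remaining tetrahedra supply at most one of them each. One of the three edges is therefore guarded by a cycle. Permuting $3,4,0$ cyclically, we may take it to be $34$. Its cycle must contain the angle $31|42$ of the tetrahedron $1234$, so it continues with $32|40$ and $30|41$. Thus $\Phi=\Phi_*$. Such a set is specified by its two opposite non-member edges and by one of the other two angles of their tetrahedron, which gives $15\times2$ sets.
\end{proof}

\section{Differences of area metrics}

Let $W$ be the 4d space spanned by the edge vectors of the simplex. A metric $g$ induces a quadratic form $G$ on $\Lambda^2W$, its area metric. The values of $G$ on triangles and parallelograms are the $Q$'s and $P$'s \cite{DP}.

Let $\lambda_0,\dots,\lambda_4\in W^*$ be the differentials of the barycentric coordinates, so that $\sum_a\lambda_a=0$. We regard $B_{ab}=\lambda_a\w\lambda_b$ as a linear function on $\Lambda^2W$. Define a symmetric pairing of 2-forms by
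\[
\xi\w\eta=\la\xi,\eta\ra\,\lambda_1\w\lambda_2\w\lambda_3\w\lambda_4 .
\]
Then $\la B_{ab},B_{cd}\ra$ vanishes if an index is repeated. Otherwise it is the sign of the permutation $(e,a,b,c,d)$ of $(0,1,2,3,4)$, where $e$ is the missing vertex.

To a quadratic form $R$ on $\Lambda^2W$ we associate an operator $L_R$ on 2-forms. It is linear in $R$, and for a product $R=\xi\eta$ it is
\[
L_R=\xi\,\la\eta,\cdot\,\ra+\eta\,\la\xi,\cdot\,\ra .
\]
The Pl\"ucker form $\Pi=B_{12}B_{34}+B_{13}B_{42}+B_{14}B_{23}$ vanishes on simple bivectors, and $L_\Pi$ is the identity.

\subsection*{Normal form}

Let $\Phi$ have one angle in each tetrahedron, and let $R$ vanish on the ten triangles and on the five parallelograms of $\Phi$. We claim that
\begin{equation}\label{nf}
R=c\,\Pi+\sum_{ab|cd\in\Phi}w_{ab|cd}\,B_{ab}B_{cd}.
\end{equation}
The product $B_{ab}B_{cd}$ vanishes on all triangles, on the parallelogram $ab|cd$, and on the bivectors of the four tetrahedra other than $abcd$. It equals $\pm1$ on the other two parallelograms of $abcd$. By \eqref{lin}, we can choose the $w$'s so that $R'=R-\sum wB_{ab}B_{cd}$ vanishes on the bivectors of all five tetrahedra.

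Expand $R'$ in the $B_{ij}$ with $1\le i<j\le4$. The four tetrahedra containing $0$ leave only
\[
R'=c_1B_{12}B_{34}+c_2B_{13}B_{42}+c_3B_{14}B_{23}.
\]
On the parallelogram $12|34$ this equals $c_3-c_2$. The other parallelograms of $1234$ give the other differences. Hence $c_1=c_2=c_3$, which proves \eqref{nf}. Note that if one of the $w$'s is zero, then $R$ vanishes on all bivectors of the corresponding tetrahedron.

\subsection*{The spectrum}

Let $g$ be positive definite and $g'$ arbitrary. In a $g$-orthonormal coframe $\vartheta^i$ in which $g'$ is diagonal, with entries $\gamma_i$, the difference $R=G'-G$ is
\begin{equation}\label{diag}
R=\sum_{i<j}(r_{ij}-1)(\vartheta^i\w\vartheta^j)^2,
\end{equation}
with $r_{ij}=\gamma_i\gamma_j$. The operator $L_R$ maps each $\vartheta^i\w\vartheta^j$ to a multiple of the complementary 2-form. Therefore
\begin{equation}\label{even}
\det(z-L_R)=(z^2-y_1)(z^2-y_2)(z^2-y_3).
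\end{equation}
Here $y_1=4\kappa^2(r_{12}-1)(r_{34}-1)$, with $\kappa=\la\vartheta^1\w\vartheta^2,\vartheta^3\w\vartheta^4\ra$, and $y_2,y_3$ belong to the other two pairings. In particular
\begin{equation}\label{odd}
\tr L_R=\tr L_R^3=\tr L_R^5=0 .
\end{equation}
These are polynomial identities in $(g,g')$ on an open set, so they hold for all $g$ and $g'$.

For a fixed positive $g$, call $R$ \emph{admissible} if it has the form \eqref{diag} in some $g$-orthonormal coframe, with
\[
r_{ij}\ge0,\qquad r_{12}r_{34}=r_{13}r_{24}=r_{14}r_{23}=:\rho .
\]
This holds for $G'-G$ when $g'$ is positive. It also holds for limits of such forms, because the orthonormal coframes form a compact set. Admissible forms obey \eqref{even} and \eqref{odd}.

An admissible form with $y_1,y_2,y_3>0$ is definite. Indeed, $y_1>0$ means that $r_{12}$ and $r_{34}$ lie strictly on the same side of $1$. This is then the side on which $\rho$ lies, and the same applies to the other two pairs.

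\begin{lemma}\label{L4}
Let $R$ vanish on the triangles and on the parallelograms of $\Phi$. Suppose that $\Phi=\Phi_5$ and \eqref{odd} holds, or that $\Phi=\Phi_*$ and $R$ is admissible. Then $R$ vanishes on all bivectors of some tetrahedron.
\end{lemma}

In both cases we write $L_R=c+L$ according to \eqref{nf}, and show that the product of the five $w$'s is zero.

\begin{proof}[Proof for $\Phi_5$]
With indices modulo 5, put $s_i=B_{i+2,i+3}$ and $t_i=B_{i+1,i-1}$. Then $L$ is the operator of $\sum_i w_is_it_i$. Let $A_1$ and $A_2$ be the adjacency matrices of the graphs on $\mathbb Z_5$ with steps $\pm1$ and $\pm2$. The sign rule gives
\begin{gather*}
\la s_i,t_j\ra=\delta_{ij},\\
\la s_i,s_j\ra=(A_2)_{ij},\qquad \la t_i,t_j\ra=-(A_1)_{ij}.
\end{gather*}
Let $\mathsf w$ be the diagonal matrix of the $w_i$, repeated on two blocks. By cyclicity of the trace, for $k\ge1$,
\[
\tr L^k=\tr\big(\mathsf w(1+N)\big)^k,\qquad
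N=\begin{pmatrix}0&-A_1\\A_2&0\end{pmatrix}.
\]
Expand the right side in $N$. Terms with an odd number of $N$'s are traceless. So are terms with two, because the two graphs have no edge in common.

Terms with four $N$'s count closed walks of four steps that alternate between the graphs. In such a walk the third step must undo the first, and the fourth must undo the second. For a given starting point $i$ and a given first graph there are four walks. Each visits four distinct points, and each $j\ne i$ is missed by exactly one of them. The $i$-th diagonal entry of either block of $(\mathsf wN)^4$ is therefore $\sum_{j\ne i}\prod_{l\ne j}w_l$.

In terms of the power sums $p_k$ and elementary symmetric polynomials $e_k$ of the $w_i$, we obtain
\begin{align*}
\tr L^k&=2p_k\qquad(k=1,2,3),\\
\tr L^4&=2p_4+8e_4,\\
\tr L^5&=2p_5+10(e_1e_4-5e_5).
\end{align*}
Let $z_1,z_2,z_3$ be the roots of $z^3-e_1z^2+e_2z-e_3$. By Newton's identities, their first five power sums are
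\[
p_1,\quad p_2,\quad p_3,\quad p_4+4e_4,\quad p_5+5e_1e_4-5e_5 .
\]
Hence $\tr L^k=2\sum_jz_j^k$ for $0\le k\le4$, and $\tr L^5=2\sum_jz_j^5-40e_5$. With $\zeta_j=z_j+c$, the conditions \eqref{odd} become
\[
\sum_j\zeta_j=0,\qquad\sum_j\zeta_j^3=0,\qquad\sum_j\zeta_j^5=20\,e_5 .
\]
The first two give $\zeta_1\zeta_2\zeta_3=0$. So one $\zeta_j$ is zero and the other two are opposite. The third then gives $e_5=w_0w_1w_2w_3w_4=0$.
\end{proof}

\begin{proof}[Proof for $\Phi_*$]
Now $L$ is the operator of
\[
wB_{13}B_{42}+B_{14}Y+B_{23}Z,
\]
where $Y=\alpha_2B_{20}+\alpha_3B_{30}$ and $Z=\beta_1B_{10}+\beta_4B_{40}$. The five coefficients are $w,\alpha_2,\alpha_3,\beta_1,\beta_4$. Put $u=\alpha_3-\alpha_2$ and $v=\beta_4-\beta_1$. The sign rule gives
\begin{align*}
LB_{13}&=wB_{13}+\alpha_2B_{14}-\beta_4B_{23},\\
LB_{42}&=wB_{42}+\alpha_3B_{14}-\beta_1B_{23},\\
LB_{14}&=uB_{14}+Z,\qquad LB_{23}=vB_{23}+Y,\\
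LY&=uY+w(\alpha_3B_{13}+\alpha_2B_{42}),\\
LZ&=vZ-w(\beta_1B_{13}+\beta_4B_{42}).
\end{align*}
This $6\times6$ matrix has the characteristic polynomial of $L$ even when the six forms are dependent, since the two are products of the same square matrices in opposite orders. Eliminating the last four forms by a Schur complement yields
\begin{gather*}
\det(z-L)=f(z)^2-\Delta,\qquad \Delta=4w^2\alpha_2\alpha_3\beta_1\beta_4,\\
f(z)=(z-w)(z-u)(z-v)+w(\alpha_2\beta_1+\alpha_3\beta_4).
\end{gather*}
By \eqref{even}, $f(z-c)^2$ is even in $z$, so $f(z-c)=z^3+pz$ for some $p$. The cubic $f$ differs by a constant from one with three real roots. Its derivative therefore has real roots, and $p\le0$.

Comparing with \eqref{even}, the real numbers $y_k$ are the three roots of
\[
y\,(y+p)^2=\Delta .
\]
Suppose that $\Delta\ne0$. Then every $y_k$ has the sign of $\Delta$. Their sum is $-2p\ge0$, so they are all positive, and $R$ is definite. This is impossible, because $R$ vanishes on triangles. Hence $\Delta=0$.
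\end{proof}

\section{Proofs of the theorems}

Since $F=F_\Phi$ is quadratic,
\begin{equation}\label{mid}
F(x+h)-F(x-h)=2\,dF_x(h).
\end{equation}
On an open convex set, injectivity of $F$ is therefore equivalent to injectivity of $dF$ at all points. This midpoint argument is familiar from the quadratic case of the Jacobian conjecture \cite{BCW}.

\begin{proof}[Proof of Theorem \ref{T1}]
Equation \eqref{mid} gives (i)$\Leftrightarrow$(ii), and (iii)$\Rightarrow$(i) is immediate. Lemma \ref{L1}(b) gives (i)$\Rightarrow$(iv), and Lemma \ref{L3} gives the last two assertions.

Assume (iv), and let $x,x^{(n)}\in\Omega$ satisfy $F(x^{(n)})\to F(x)$. We show that a subsequence converges to $x$. Applied to constant sequences, this gives injectivity and hence (ii). Applied to all subsequences, it gives continuity of the inverse, and hence (iii).

We first find a tetrahedron on which a subsequence converges to $x$. If some tetrahedron carries two angles, it has this property by \eqref{lin} and \eqref{inv}. Otherwise we may assume that $\Phi$ is $\Phi_5$ or $\Phi_*$, by Lemma \ref{L3}. The area metrics $G^{(n)}$ are positive, and bounded on the basis of $\Lambda^2W$ formed by the triangles $0ij$. Along a subsequence, $G^{(n)}-G$ therefore converges to an admissible form $R$. This form vanishes on the triangles and on the parallelograms of $\Phi$. By Lemma \ref{L4} it vanishes on some tetrahedron, and \eqref{inv} gives convergence there.

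Relabel so that this tetrahedron is $1234$. If $0i$ is a member of an angle $0i|jk$ in $\Phi$, then $x^{(n)}_{0i}\to x_{0i}$ by \eqref{ratio}, because $D_{jk}>0$ at $x$. Otherwise $0i$ is guarded by a cycle \eqref{cycle} with $a=0$ and $b=i$. The edges $0c_j$ are members, so they converge by the previous case. The sequence $x^{(n)}_{0i}$ is bounded by the triangle inequality, and Lemma \ref{L1}(a) shows that its only limit point is $x_{0i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The form $R=G'-G$ satisfies \eqref{odd}. By Lemma \ref{L4}, $x$ and $x'$ give the same matrix $C$ on some tetrahedron. There $\det C\ne0$, so \eqref{inv} gives $g'=\pm g$ on that tetrahedron. As $F$ is even, we may take the sign to be positive. Each of the four other edges is paired by $\Phi_5$ with an edge $jk$ of this tetrahedron. The corresponding $D_{jk}$ is non-zero by hypothesis, so \eqref{ratio} gives $x'=x$.

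If $dF_x(h)=0$, then $F(x+\epsilon h)=F(x-\epsilon h)$ by \eqref{mid}. For small $\epsilon\neq0$ the point $x+\epsilon h$ satisfies the hypotheses, so $x-\epsilon h=\pm(x+\epsilon h)$. Since $x\ne0$, this forces $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Guarding is necessary by Lemma \ref{L1}(b). Each angle involves four vertices, so summing Lemma \ref{L2} over the vertices gives $4|\Phi|\ge\frac23\cdot2N_1$.

(b) Order the 4-simplices so that each one after the first shares a tetrahedron with an earlier one. Put $\Phi_5$ on the first. Write a later simplex as $ac_1c_2c_3c_4$, with $c_1c_2c_3c_4$ the shared tetrahedron. For each edge $ac_i$ not met before, add the angle $ac_i|c_{i+1}c_{i+2}$, with indices modulo 4. By \eqref{ratio} it determines the new length. The tetrahedra used are distinct, and each contains a new edge, so none carries an earlier angle. The total is $5+(N_1-10)$.

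(c) Each 4-simplex needs five angles, and each angle lies in two 4-simplices. Thus $|\Phi|\ge5N_4/2=N_3$. Given a five-colouring, every 4-simplex contains all five colours. Applying $\Phi_5$ to the colours chooses one angle in each tetrahedron, consistently for its two 4-simplices.

In general, the dual graph of $K$ is 5-regular. It has no bridge, since each dual edge lies on the cycle around a triangle. Every bridgeless regular graph of odd degree at least three has a spanning 2-regular subgraph \cite{Baebler,HT}. Put two angles in each tetrahedron whose dual edge is outside such a subgraph. Every 4-simplex then has three of these tetrahedra, and together they contain all its edges. The number of angles is $3N_4=6N_3/5$.
\end{proof}

Finally, consider the hypercubic lattice. Its edge vectors are $\sum_{i\in I}{\bf e}_i$, with $I$ one of the fifteen non-empty subsets of $\{1,2,3,4\}$. Up to translation, a tetrahedron is a path of three steps $(I,J,M)$ with disjoint index sets. Its edges have types $I$, $J$, $M$, $I\cup J$, $J\cup M$ and $I\cup J\cup M$.

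Put two angles in every translate of $(2,3,4)$, $(4,12,3)$ and $(3,1,4)$. These tetrahedra contain the edges of all types except $24$, and \eqref{inv} gives their lengths. In every translate of $(24,1,3)$, add the angle whose members are the first and last steps. Then \eqref{ratio} gives the remaining lengths, and seven angles per vertex have been used.

\end{document}
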